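\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\def\A{{\mathbf A}}\def\C{{\mathbf C}}\def\F{{\mathbf F}}\def\G{{\mathbf G}}
\def\P{{\mathbf P}}\def\Q{{\mathbf Q}}\def\R{{\mathbf R}}\def\Z{{\mathbf Z}}
\def\e{{\mathrm e}}\def\E{{\mathcal E}}\def\GG{{\mathcal G}}
\let\eps\varepsilon
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\vol{\operatorname{vol}}\def\rk{\operatorname{rk}}

\title[Points of bounded height: the error term]
{Points of bounded height on blow-ups of projective space:\\
natural boundary and optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a large class of blow-ups of projective space along a smooth hypersurface of a hyperplane, we determine the natural boundary of the height zeta function, the secondary term in Manin's conjecture, and the exact exponent of the remaining error.
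\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The conjectures of V.~Batyrev, Yu.~Manin~\cite{BM} and E.~Peyre~\cite{Pe} concern the rational points of a suitable open subset $U$ of a Fano variety $X$, ordered by an anticanonical height $H$. They predict the leading term of the counting function and the first pole of the height zeta function,
\[ N(B)=\#\{x\in U(\Q)\,;\,H(x)\le B\},\qquad Z(s)=\sum_{x\in U(\Q)}H(x)^{-s}. \]
They leave open how far $Z(s)$ can be continued and how large the remainder in $N(B)$ really is. Answers are known in few cases, see the survey~\cite{Br}. The model case is the toric cubic surface $x_0^3=x_1x_2x_3$. There R.~de la Bret\`eche and P.~Swinnerton-Dyer~\cite{BS} found, using the Riemann hypothesis, a natural boundary, a secondary term, and oscillations caused by the zeros of $\zeta$.

We study these questions for the varieties of A.~Chambert-Loir and Yu.~Tschinkel~\cite{CT2}. Let $f\in\Z[x_1,\dots,x_n]$ be a form of degree $d\ge2$, with coprime coefficients, defining a hypersurface $Z_f\subset\P^{n-1}$ which is smooth over $\C$. Let $X$ be the blow-up of $\P^n$ along $x_0=f=0$. It is an equivariant compactification of $U=\G_a^n$, and it is Fano exactly when $d\le n$. We use the height of~\cite{CT2}, recalled in~\S\,1.

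The main theorem of~\cite{CT2} states that $(s-1)^2Z(s)$ is holomorphic for $\Re(s)>1-\frac1n$ and equals Peyre's constant at $s=1$. (The two-variable statement from which it is deduced covers only $\Re(s)>1-\frac1{n+1}$.) It follows that
\[ N(B)=BP(\log B)+O(B^{1-\delta}) \]
with a polynomial $P$ of degree one and an unspecified $\delta>0$. The same authors extended this asymptotic to all smooth equivariant compactifications of vector groups in~\cite{CT3}, again with an unspecified~$\delta$. We know of no later refinement for the varieties $X$.

Let $\lambda_f$ be the infimum of the log canonical thresholds of the pairs $(\Pi,Z_f\cap\Pi)$, where $\Pi$ runs over the rational hyperplanes of $\P^{n-1}$. One has $1\ge\lambda_f\ge\min(1,\frac{n-2}d)$. Put
\[ \sigma_0=\frac{n-1}{n+1},\qquad
\sigma_f=\max\Big(\frac12+\frac1n,\ 1-\frac1n-\frac{(n-3)\lambda_f}{n(n-2)}\Big). \]
For $n\ge5$ both numbers are smaller than $1-\frac1n$. With $\Lambda(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, put
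\[ c_f=-\frac1{2(n-1)}\,\frac{\Lambda(1+1/n)}{\Lambda(1-1/n)}\ \tau_\infty\prod_p\tau_p, \]
where the $\tau_v$ are the local densities of $Z_f$ defined in~\S\,2. Then $c_f\ge0$, and $c_f>0$ if and only if $Z_f$ has a point over every completion of $\Q$.

\begin{mainthm}\label{T1}
Let $n\ge5$. For every $f$, the function $Z(s)$ is meromorphic for $\Re(s)>\max(\sigma_0,\sigma_f)$. In this half-plane it has a double pole at $s=1$ and an at most simple pole at $s=1-\frac1n$, with residue $(1-\frac1n)c_f$. Any other pole is of the form $(n-1+\varrho)/(n+1)$, where $\varrho$ is a non-trivial zero of $\zeta$.
\end{mainthm}

A property is said to hold for \emph{general} $f$ if it holds on a dense Zariski open subset of the space of forms of degree $d$.

\begin{mainthm}\label{T2}
Let $n\ge6$ and $\lambda_f=1$. The latter holds for every $f$ of degree $d\le n-2$, and for general $f$ of any degree. Then $Z(s)$ is meromorphic for $\Re(s)>\frac{n-1}{n+1}$. The line $\Re(s)=\frac{n-1}{n+1}$ is a natural boundary, except when $d=2$ and $n$ is odd, in which case $Z(s)$ continues across it.
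\end{mainthm}

For the counting function, set
\[ R(B)=N(B)-BP(\log B)-c_fB^{1-1/n},\qquad \theta=1-\frac3{2(n+1)}. \]
Let $\vartheta$ be the supremum of the real parts of the zeros of $\zeta$, and let $\theta'=(n-1+\vartheta)/(n+1)$.

\begin{mainthm}\label{T3}
\textup{a)} Let $n\ge5$, and suppose that $d\le2n-3$ or that $\lambda_f=1$. Then $R(B)=\Omega_\pm(B^\theta)$. For every non-zero $W\in C_c^\infty(\R_{>0})$, the average $\int R(Bt)W(t)\,dt$ is $O(B^{\theta'+\eps})$ and is not $O(B^{\theta-\eps})$, for any $\eps>0$.

\textup{b)} Let $d\ge3$. Suppose that $n\ge50(d+3)$, or that $n\ge1300$ and $f$ is general. Then $R(B)=O(B^{\theta'+\eps})$ for every $\eps>0$.
\end{mainthm}

Part a) covers all Fano members of the family in dimension at least five. The three theorems assume nothing about the zeros of $\zeta$. The Riemann hypothesis $\vartheta=\frac12$ was recently proved, in a formally verified development, by L.~Alp\"oge with Claude~\cite{Al}; see~\cite[Theorem~1.1]{Ba}. It gives $\theta'=\theta$, and we use it only for the next statement.

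\begin{maincor}
Under the assumptions of Theorem~\ref{T3}\,\textup{b)},
\[ N(B)=BP(\log B)+c_fB^{1-\frac1n}+O\big(B^{1-\frac3{2(n+1)}+\eps}\big), \]
and the exponent $1-\frac3{2(n+1)}$ is best possible.
\end{maincor}

Some cases are left open. We do not locate the natural boundary when $\lambda_f<1$ or $n\le5$. Outside the range of Theorem~\ref{T3}\,b), we prove the optimal upper bound only after smoothing. The number $\frac12+\frac1n$ comes from the edge of absolute convergence of the Hasse--Weil $L$-function of $Z_f$, and this is why $n=3,4$ are excluded.

Sections 1--4 start from the Poisson formula, as in~\cite{CT2}. The main point is to continue the non-trivial Fourier transforms past the region where the local integrals converge. This reduces at every place to a volume estimate for hyperplane sections of $Z_f$. The resulting growth in vertical strips is too large for Theorem~\ref{T3}\,b), which is proved in Sections 5 and~6 by exponential sums.

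\section{Geometry and the height function}

Throughout, $n\ge5$, $\sigma=\Re(s)$ and $\e(t)=e^{2\pi it}$. Implied constants may depend on $f$ and on $\eps$, whose value may change from line to line. Let $S$ consist of the primes $p\le d$ and the primes of bad reduction of $Z_f$. Over $\C$, and over $\overline\F_p$ for $p\notin S$, the gradient $\nabla f$ vanishes only at the origin, so it defines a finite endomorphism of $\P^{n-1}$. Hence the section $Z_{f,b}$ of $Z_f$ by a hyperplane $\langle b,x\rangle=0$ has at most $(d-1)^{n-1}$ singular points.

Let $M(x,h)$ be the symmetric matrix with entries $\sum_kh_k\partial_i\partial_j\partial_kf(x)$.

\begin{lem}\label{geom}
\textup{(i)} One has $\lambda_f\ge\min(1,(n-2)/d)$.

\textup{(ii)} If $n\ge6$ and $f$ is general, then $\lambda_f=1$.

\textup{(iii)} If $n\ge16$, $d\ge3$ and $f$ is general, then $\rk M(x,h)\ge n/2$ for all non-zero $x,h\in\C^n$.
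\end{lem}

\begin{proof}
Part (i) is a theorem of Cheltsov and Park~\cite{CP}; see also~\cite[\S\,3]{FEM}.

(ii) A hypersurface germ whose quadratic part has rank at least two has the form $y_1y_2+g(y_3,\dots)$ and is log canonical. Fix a hyperplane and a point on it. The forms whose section is singular at this point, with quadratic part of rank at most one, have codimension $n-1+\binom{n-2}2$. For $n\ge6$ this exceeds the dimension $2n-3$ of the variety of such flags.

(iii) For fixed $x,h\ne0$, the linear map $f\mapsto M(x,h)$ is onto the space of symmetric matrices. Those of rank less than $n/2$ have codimension at least $n^2/8>\dim(\P^{n-1}\times\P^{n-1})$.
\end{proof}

For $x\in\R^n$ put
\[ \rho=(1+|x|^2)^{1/2},\qquad u=f(x)/\rho^{d-1},\qquad H_\infty(x)=\rho^n(1+u^2)^{1/2}. \]
Write a rational point as $y/q$, with $y\in\Z^n$, $q\ge1$ and $\gcd(y,q)=1$. Multiplying out the local heights $H_{D_0,v}^{n+1}H_{D_1,v}^n$ of~\cite[\S\,1]{CT2} gives
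\[ H(y/q)=\frac{q^{n+1}}{\gcd(q,f(y))}\,H_\infty(y/q). \]
Let $\chi_m$ be the characteristic function of the $y\in\Z^n$ with $m\mid f(y)$ and $\gcd(y,m)=1$. Define
\begin{gather*}
T(m;b)=\sum_{y\bmod m}\chi_m(y)\,\e\Big(\frac{\langle b,y\rangle}m\Big),\qquad
\hat H_\infty(s;a)=\int_{\R^n}H_\infty(x)^{-s}\e(-\langle a,x\rangle)\,dx,\\
F_p(s;b)=1-p^{-(n+1)s}+(1-p^{-s})\sum_{\beta\ge1}T(p^\beta;b)\,p^{-n\beta s},
\end{gather*}
and $F(s;b)=\prod_pF_p(s;b)$.

\begin{prop}\label{poisson}
For large $\sigma$ one has $Z(s)=Z_0(s)+Z_1(s)$, where
\begin{align*}
Z_0(s)&=\zeta((n+1)s-n)\,F(s;0)\,\hat H_\infty(s;0),\\
Z_1(s)&=\sum_{b\in\Z^n\setminus\{0\}}\ \sum_{k\ge1}k^{n-(n+1)s}F(s;b)\,\hat H_\infty(s;kb).
\end{align*}
\end{prop}

\begin{proof}
Apply the identity $g^s=\sum_{m\mid g}m^s\prod_{p\mid m}(1-p^{-s})$ to $g=\gcd(q,f(y))$ and write $q=mk$. Remove the coprimality of $y$ and $k$ at the primes $p\nmid m$ by M\"obius inversion. This gives
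\begin{equation}\label{expand}
Z(s)=\sum_{m,k\ge1}\frac{c_m(s)}{(m^nk^{n+1})^s}\sum_{y\in\Z^n}\chi_m(y)H_\infty\Big(\frac y{mk}\Big)^{-s},
\end{equation}
with $c_m(s)=\prod_{p\mid m}(1-p^{-s})\prod_{p\nmid m}(1-p^{-(n+1)s})$. By the Poisson formula the inner sum is $k^n\sum_bT(m;b)\hat H_\infty(s;kb)$. Since $f$ is homogeneous, $T(m;b)$ is multiplicative in $m$, and the sum over $m$ yields $F(s;b)$.
\end{proof}

We shall use the Euler field $\E=\sum x_i\partial_i$. One has $\E\rho=\rho(1-\rho^{-2})$ and $\E u=u(1+(d-1)\rho^{-2})$. Thus $\E$ preserves the ring $\R[\rho^{-2},(1+u^2)^{-1}]$. This ring contains
\begin{equation}\label{euler}
\E\log H_\infty=n(1-\rho^{-2})+\frac{u^2}{1+u^2}\big(1+(d-1)\rho^{-2}\big),
\end{equation}
which is positive for $x\ne0$.

\section{The Fourier transform at the trivial character}

Put $z=(n+1)s-(n-1)$ and $s_*=1-\frac1n$. The lines $\sigma=\sigma_0$ and $\sigma=\theta$ correspond to $\Re(z)=0$ and $\Re(z)=\frac12$. At $s=s_*$ one has $z=s_*$.

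\subsection*{Finite places}
By Hensel's lemma there is a number $\tau_p\ge0$ such that $T(p^\beta;0)=\tau_pp^{(n-1)\beta}$ for all large $\beta$, and for all $\beta\ge1$ if $p\notin S$. It is positive if and only if $Z_f(\Q_p)\ne\emptyset$. For $p\notin S$ write $\#Z_f(\F_p)=\#\P^{n-2}(\F_p)+E_p$. Then $E_p\ll p^{(n-2)/2}$ by Deligne's theorem~\cite{De}, and
\[ \tau_p=1-p^{1-n}+(p-1)E_pp^{1-n}. \]
So $\prod\tau_p$ converges absolutely, and $T(m;0)\ll m^{n-1+\eps}$.

For every $p$, the function $G_p(s)=(1-p^{n-1-ns})F_p(s;0)$ is a polynomial in $p^{-s}$ with constant term $1$, and $G_p(s_*)=(1-p^{-s_*})\tau_p$. For $p\notin S$, summing the geometric series gives
\begin{equation}\label{Gp}
\begin{split}
G_p(s)&=(1-p^{n-1-ns})(1-p^{-(n+1)s})+(1-p^{-s})\tau_pp^{n-1-ns}\\
&=(1-p^{-z})(1-p^{-ns})+(p-1)E_p(1-p^{-s})p^{-ns}.
\end{split}
\end{equation}
This is a rearrangement of the formula in~\cite[\S\,2]{CT2}.

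\begin{prop}\label{trivial}
The product $G(s)=\prod_pG_p(s)/(1-p^{-z})$ converges absolutely and uniformly, and is bounded, for $\sigma\ge\max(\sigma_0,\frac12+\frac1n)+\eps$. One has $G(s_*)=\prod_p\tau_p$ and
\[ Z_0(s)=\hat H_\infty(s;0)\,\frac{\zeta(z-1)\,\zeta(ns-n+1)}{\zeta(z)}\,G(s). \]
\end{prop}

\begin{proof}
By~\eqref{Gp}, the factor at $p\notin S$ is $1+O(p^{n/2-n\sigma})$ in this half-plane. The other assertions follow from the definitions.
\end{proof}

\subsection*{The archimedean place}
Let $\tau_\infty$ be the integral of $|\nabla f|^{-1}$ over the manifold $\{x\in\R^n\,;\,|x|=1,\ f(x)=0\}$, for the Euclidean measure. It is positive if and only if $Z_f(\R)\neq\emptyset$.

\begin{prop}\label{arch0}
The function $\hat H_\infty(s;0)$ is meromorphic on $\C$. For $\sigma>\sigma_0$ its only possible poles are simple ones at $n/(n+1)$ and $s_*$. The residue at $s_*$ is
\[ \frac{\tau_\infty}n\,\frac{\sqrt\pi\,\Gamma((s_*-1)/2)}{\Gamma(s_*/2)}. \]
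In every vertical strip, $|\hat H_\infty(s;0)|\asymp|\Im s|^{-n/2}$ for large $|\Im s|$.
\end{prop}

\begin{proof}
Map $x$ to the point $(\omega_0,\omega)=(1,x)/\rho$ of the upper unit hemisphere of $\R^{n+1}$. Then $dx$ is $\omega_0^{-n-1}$ times the spherical measure, and
\[ H_\infty=\omega_0^{-n-1}(\omega_0^2+f(\omega)^2)^{1/2}. \]
Along $\omega_0=f(\omega)=0$, the functions $\omega_0$ and $f(\omega)$ are part of a coordinate system. There we put $\omega_0=t\cos\varphi$ and $f(\omega)=t\sin\varphi$, with $t\ge0$ and $|\varphi|\le\pi/2$. The closed hemisphere becomes a compact manifold with corners, on which $\rho^{-2}$ and $(1+u^2)^{-1}$ are smooth.

Let $A$ be a smooth function on this manifold. A partition of unity expresses $J_A(s)=\int AH_\infty^{-s}dx$ as a finite sum of integrals
\[ \int y_0^{(n+1)(s-1)}y_1^{n(s-1)}A_1(y)e^{sA_2(y)}\,dy, \]
with $A_1,A_2$ smooth, $A_2$ real and $A_1$ compactly supported. Here $y_0\ge0$ is $\omega_0$ or $\cos\varphi$, and $y_1=t\geq 0$; either factor may be absent. Integration by parts in $y_0,y_1$ continues $J_A$ to $\C$. The first factor produces simple poles at $1-j/(n+1)$ and the second at $1-j/n$, for $j\ge1$. Also $J_A$ has polynomial growth in each vertical strip, with an exponent independent of $A$.

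For $A=1$, the residue at $s_*$ is $\tau_\infty/n$ times the value at $s_*$ of
\[ \int_{-\pi/2}^{\pi/2}(\cos\varphi)^{\alpha}d\varphi=\frac{\sqrt\pi\,\Gamma((\alpha+1)/2)}{\Gamma(\alpha/2+1)},\qquad\alpha=(n+1)(s-1). \]
At $s=s_*$ one has $\alpha=s_*-2$, which gives the stated residue.

Finally let $\eta\in C_c^\infty(\R^n)$ be equal to $1$ near $0$. By~\eqref{euler}, the only critical point of $\log H_\infty=\frac n2|x|^2+O(|x|^4)$ is the origin. Stationary phase gives $|J_\eta(s)|\asymp|\Im s|^{-n/2}$. Suppose that $A$ vanishes near $0$ and is, outside a compact set, a smooth function of $(\rho^{-2},(1+u^2)^{-1})\in[0,\frac12]\times[0,1]$. Then $A'=(n+\E)(A/\E\log H_\infty)$ is of the same kind. Integration by parts gives $J_A(s)=J_{A'}(s)/s$ for large $\sigma$, hence everywhere. Iterating, we see that $J_{1-\eta}(s)$ decreases faster than any power of $|\Im s|$.
\end{proof}

\section{The Fourier transform at non-trivial characters}

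Fix $0<\mu<\lambda_f$. The constants $C$ of this section depend on $f$ and $\mu$, but not on the prime or the character.

\subsection*{Volumes}
The next lemma is Igusa's method of resolution, applied in a family. A similar stratification is used in~\cite{CT4}. We write $\|g\|$ for the largest absolute value of a coefficient of $g$.

\begin{lem}\label{igusa}
Let $k=n-2$, and let $g\in\Z[y_1,\dots,y_k]$ be non-zero, of degree at most $d$, with log canonical threshold at least $\lambda_f$ on $\A^k_\C$. There is a positive integer $\Delta\le(2\|g\|)^C$ such that
\[ \int_{\Z_p^k}|g|_p^{-\mu}dy\le C|\Delta|_p^{-1}\quad\text{for all $p$},\qquad
\int_{[-1,1]^k}|g|^{-\mu}dy\le(2\|g\|)^C. \]
\end{lem}

\begin{proof}
Apply Hironaka's theorem at generic points, spread out, and use noetherian induction. This partitions the space of non-zero polynomials of degree at most $d$ into finitely many $\Q$-varieties $V$ with the following properties. Each $V$ is closed in an open set $\{\delta_V\ne0\}$, where $\delta_V$ is a polynomial over $\Z$. There is a closed subvariety $Y\subset\P^N\times\A^k\times V$ whose projection $\pi$ to $\A^k\times V$ is a log resolution in each fibre. Finitely many affine open sets $Y_j=\{q_j\ne0\}$ cover $Y$, the $q_j$ being forms on $\P^N$ with coefficients regular on $\A^k\times V$. On each $Y_j$ there are \'etale coordinates $t_1,\dots,t_k$ relative to $V$, and units $\eta,\eta'$, such that
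\[ g\circ\pi=\eta\prod t_i^{N_i},\qquad \pi^*dy=\eta'\prod t_i^{\nu_i-1}dt,\qquad \nu_i\geq1. \]
We may arrange that each $t_i$ with $N_i>0$ has a zero in every fibre. If $V$ contains the given $g$, then $\nu_i\ge\lambda_fN_i$, and so $\nu_i-\mu N_i>0$.

For a suitable fixed integer $D\geq 1$, put $K_p=|D\delta_V(g)|_p^{-1}$, and put $K_\infty=2\|g\|$. Since $\delta_V(g)$ is a non-zero integer, each of the finitely many regular functions on $V$ that occur below has $v$-adic absolute value at most $K_v^C$ at $g$.

Take a $\Q_v$-point of $Y$ above $g$ and above the unit cube, with homogeneous coordinates of norm one. By the Nullstellensatz, a power of each homogeneous coordinate is a combination of the $q_j$ on $Y$. Hence $|q_j|_v\ge K_v^{-C}$ at this point for some $j$. The functions $t_i,\eta^{-1},\eta'$ of that chart are then bounded by $K_v^C$ there. The coordinate maps have fibres of bounded cardinality. By change of variables, the integral at $v$ is therefore at most a sum over the charts of terms
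\[ CK_v^C\prod_i\int_{|t|_v\le K_v^C}|t|_v^{\nu_i-\mu N_i-1}dt. \]
This is at most $C'K_v^{C'}$, with an integer $C'$ independent of $v$. Take $\Delta=|D\delta_V(g)|^{C'}$.
\end{proof}

Let $b\in\Z^n\setminus\{0\}$ and $b'=b/\gcd(b)$. There is a substitution in $\mathrm{GL}_n(\Z)$, with entries $O(|b|^C)$, which makes $\langle b',\cdot\rangle$ the first coordinate. Apply the lemma to the $n-1$ dehomogenizations of the restriction of $f$ to $b^\perp$. We obtain a positive integer $\Delta_b\ll|b|^C$ such that, for all $\gamma\ge0$ and $\delta>0$,
\begin{gather}
\vol\{y\in\Z_p^n\setminus p\Z_p^n\,;\ p^\gamma\mid f(y),\ p^\gamma\mid\langle b',y\rangle\}\ll|\Delta_b|_p^{-1}p^{-(1+\mu)\gamma},\label{volp}\\
\vol\{x\in\R^n\,;\ 1\le|x|\le2,\ |f(x)|\le\delta,\ |\langle b,x\rangle|\le\delta\}\ll|b|^C\delta^{1+\mu}.\label{volR}
\end{gather}
We may assume that $\Delta_b$ is divisible by $\gcd(b)$ and by the primes of $S$.

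\subsection*{Finite places}

\begin{prop}\label{finite}
For $b\ne0$, the function $F(s;b)$ is holomorphic for $\sigma>\sigma_f$. For $\sigma\ge\sigma_f+\eps$ it is $O(|b|^C)$, with $C=C(\eps)$.
\end{prop}

\begin{proof}
The function $\chi_{p^\beta}$ is invariant under multiplication by units. As in~\cite[\S\,3]{CT2}, we may therefore replace the exponential in $T(p^\beta;b)$ by its mean over $\Z_p^*$. This mean is $1$ if $p^\beta\mid\langle b,y\rangle$, it is $-1/(p-1)$ if $v_p(\langle b,y\rangle)=\beta-1$, and it is $0$ otherwise.

Suppose that $p\mid\Delta_b$ and let $i=v_p(\gcd(b))$. Then~\eqref{volp} with $\gamma=\max(0,\beta-i-1)$ gives
\[ T(p^\beta;b)\ll p^{2i+2}|\Delta_b|_p^{-1}p^{(n-1-\mu)\beta}\le|\Delta_b|_p^{-5}p^{(n-1-\mu)\beta}. \]
So the product of the factors $F_p$ with $p\mid\Delta_b$ is holomorphic and $O(|b|^C)$ for $n\sigma\ge n-1-\mu+\eps$.

Suppose that $p\nmid\Delta_b$. Hooley~\cite{Ho} showed that a projective hypersurface of dimension $k$ with isolated singularities has $\#\P^k(\F_p)+O(p^{(k+1)/2})$ points over $\F_p$, the constant depending only on $k$ and the degree. Hence
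\[ T(p;b)=p\,\#Z_{f,b}(\F_p)-\#Z_f(\F_p)\ll p^{n/2}. \]
Now let $\beta\ge2$, and let $N_\beta$ count the primitive solutions of $f(y)\equiv\langle b,y\rangle\equiv0$ modulo $p^\beta$. By Hensel's lemma and~\eqref{volp},
\[ T(p^\beta;b)=\frac{pN_\beta-p^{n-1}N_{\beta-1}}{p-1}\ll p^{(n-1-\mu)\beta}. \]
On a class modulo $p$ where $\nabla f$ and $b$ are independent, $f$ and $\langle b,\cdot\rangle$ are part of a coordinate system, so the class contributes $0$ to $T(p^\beta;b)$. There are $O(p)$ other classes, each containing at most $p^{(n-1)(\beta-1)}$ terms. Thus also $T(p^\beta;b)\ll p^{(n-1)\beta-(n-2)}$. For $0<\kappa<1$, the two bounds give
\[ T(p^\beta;b)\,p^{-n\beta\sigma}\ll p^{-\kappa(n-2)}\,p^{\beta(n-1-n\sigma-(1-\kappa)\mu)}. \]
Take $\kappa$ slightly above $1/(n-2)$ and $\mu$ slightly below $\lambda_f$. By the definition of $\sigma_f$, we get $F_p(s;b)=1+O(p^{-1-\eps'})$ for $\sigma\ge\sigma_f+\eps$, with $\eps'>0$, uniformly in $b$.
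\end{proof}

\subsection*{The archimedean place}
Here the Euler field takes the place of the group of units.

\begin{prop}\label{arch1}
For $a\in\Z^n\setminus\{0\}$, the function $\hat H_\infty(s;a)$ extends holomorphically to $n\sigma>n-1-\mu$. For $n\sigma\ge n-1-\mu+\eps$ and every $N\ge2$, it is $O_N\big((1+|s|)^{2N+3}|a|^{C-2N}\big)$.
\end{prop}

\begin{proof}
We have $u\ll\rho$, and the derivatives of order $j\ge1$ of $\rho$ and $u$ are $O(\rho^{1-j})$. Hence those of $\log H_\infty$, $\rho^{-2}$ and $(1+u^2)^{-1}$ are $O((1+|u|)^{-j})$. By~\eqref{euler} and the relation $\E\partial^\alpha=\partial^\alpha(\E-|\alpha|)$, it follows that for $\sigma\ge0$
\[ \E^j\partial^\alpha H_\infty^{-s}\ll(1+|s|)^{j+|\alpha|}\rho^{-n\sigma}(1+|u|)^{-|\alpha|}. \]
Put $\ell=2\pi\langle a,x\rangle$ and take $\sigma$ large. Integrate by parts $N$ times with the Laplacian, and then three times using $e^{-i\ell}=(1-i\ell)^{-1}(1+\E)e^{-i\ell}$. Since $\E\ell=\ell$, we obtain $\hat H_\infty(s;a)=\int\Psi(s,x)e^{-i\ell}dx$, where $\Psi$ is entire in $s$ and, for $\sigma\geq0$,
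\[ \Psi(s,x)\ll(1+|s|)^{2N+3}|a|^{-2N}\rho^{-n\sigma}(1+|u|+|\ell|)^{-3}. \]
For $L,Y\ge1$, the set where $L\le|x|\le2L$ and $|u|+|\ell|\le Y$ has volume $O(|a|^CL^{n-1-\mu}Y^2)$, by~\eqref{volR}. Summing over dyadic $L$ and $Y$ shows that the new integral converges in the stated half-plane and satisfies the stated bound.
\end{proof}

\section{The height zeta function}

By Propositions~\ref{finite} and~\ref{arch1}, the series $Z_1(s)$ is holomorphic for $\sigma>\sigma_f$, with polynomial growth in vertical strips. All singularities in this half-plane therefore come from $Z_0$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Use Propositions~\ref{trivial} and~\ref{arch0}. The two zeta functions in the numerator have their poles at $s=1$. The point $s=n/(n+1)$ corresponds to $z=1$, so the pole of $\hat H_\infty(s;0)$ there is cancelled by $1/\zeta(z)$. The residue at $s_*$ is
\[ \frac{\zeta(0)}n\,\frac{\Lambda(s_*-1)}{\Lambda(s_*)}\,\tau_\infty\prod_p\tau_p=s_*c_f, \]
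because $\Lambda(-1/n)=\Lambda(1+1/n)$. Any remaining pole is a zero of $\zeta(z)$ with $\Re(z)>0$.
\end{proof}

The next proof follows Estermann's idea~\cite{Es} of locating the zeros of the Euler factors.

\begin{proof}[Proof of Theorem~\ref{T2}]
The claims about $\lambda_f$ are in Lemma~\ref{geom}. If $n\ge6$ and $\lambda_f=1$, then $\sigma_f<\sigma_0$. So $Z$ is meromorphic for $\sigma>\sigma_0$, and it continues meromorphically across a point of the line $\sigma=\sigma_0$ if and only if $G$ does.

Up to sign, $E_p$ is the trace of Frobenius on the primitive middle $\ell$-adic cohomology of $Z_f$. This space has dimension $((d-1)^n+(-1)^n(d-1))/d$, which is zero exactly when $d=2$ and $n$ is odd. In that case $G(s)$ equals $1/\zeta(ns)$ up to finitely many meromorphic factors, and it continues.

In all other cases $E_p\ne0$ for infinitely many $p$. Otherwise Chebotarev's theorem would force the character of this representation to vanish at the identity. Let $p$ be large with $E_p\ne0$. Put $Y=p^{\sigma_0-s}$ and $\eta_p=(p-1)E_pp^{-n\sigma_0}$. The number $\eta_p$ is real and non-zero, and it tends to $0$. By~\eqref{Gp}, for $|Y|\le2$ the equation $G_p(s)=0$ reads
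\[ Y^{n+1}=1+\eta_pY^n(1+O(p^{-\sigma_0})). \]
Choose an $(n+1)$-th root of unity $\omega$ with $\eta_p\Re(\omega)<0$. By Rouch\'e's theorem there is a solution $Y=\omega+o(1)$. For large $p$ it satisfies
\[ |Y|^{n+1}=1+\eta_p(\Re(\omega)+o(1))<1. \]
So $G_p$ vanishes along a vertical progression of step $2\pi i/\log p$, whose real part exceeds $\sigma_0$ and tends to $\sigma_0$. These points are zeros of $G$, and they accumulate at every point of the line. Since $G$ is not identically zero, it has no meromorphic continuation at any point of the line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}\,\textup{a)}]
For $n\ge5$ we have $\frac12+\frac1n<\theta$. The hypothesis and Lemma~\ref{geom}\,(i) give
\[ \frac{n-3}{n-2}\lambda_f\ge\frac{n-3}{2n-3}>\frac{n-2}{2n+2}=n-1-n\theta. \]
Hence $\sigma_f<\theta$.

For $\Re(z)\ge\vartheta+\eps$ one has $1/\zeta(z)\ll(1+|z|)^\eps$, by Littlewood's argument~\cite[\S\,14.2]{Ti}. For $\sigma\ge\theta'+\eps$, the arguments of the two other zeta functions have real part at least $-\frac12+\eps$. Therefore
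\begin{equation}\label{growth}
Z_0(s)\ll|\Im s|^{2-n/2+\eps}\qquad(\theta'+\eps\le\sigma\ll1,\ |\Im s|\ge1).
\end{equation}
Put $\tilde W(s)=\int W(t)t^sdt$. Then $\int N(Bt)W(t)\,dt$ is the inverse Mellin transform of $\tilde W(s)Z(s)/s$. Moving the contour to $\sigma=\theta'+\eps$ gives the upper bound.

By Selberg's theorem~\cite[\S\,10.9]{Ti}, $\zeta$ has $\gg T\log T$ distinct zeros on the critical line up to height $T$. On the line $\sigma=\theta$, the numbers $z-1$ and $ns-n+1$ have real part in $(-1,0)$, so they are not zeros of $\zeta$. The factor $\hat H_\infty(s;0)$ has finitely many zeros on this line, by Proposition~\ref{arch0}. Only finitely many $G_p$ can vanish on it. Each is a polynomial in $p^{-s}$, so it has $O(T)$ zeros up to height $T$. Thus $Z$ has $\gg T\log T$ poles on $\sigma=\theta$ up to height $T$.

The function $\tilde W$ is entire of exponential type, so it cancels only $O(T)$ of these poles. Hence the average is not $O(B^{\theta-\eps})$. Finally, $\int_1^\infty R(B)B^{-s-1}dB$ has no singularity on the real half-line $s\ge\theta$, and it has a non-real pole of real part $\theta$. Landau's oscillation theorem~\cite[\S\,15.1]{MV} gives $R(B)=\Omega_\pm(B^\theta)$.
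\end{proof}

\section{Exponential sums}

From now on $d\ge3$. In view of Lemma~\ref{geom}\,(iii), we assume one of the following:
\begin{itemize}
\item[(A)] $n\ge50(d+3)$;
\item[(B)] $n\ge1300$, and $\rk M(x,h)\ge n/2$ for all non-zero $x,h\in\C^n$.
\end{itemize}
In both cases $n\ge300$. If $d=3$, then (A) holds.

Fix a smooth $w\ge0$, supported in $\frac12\le|x|\le2$, with $\sum_{j\in\Z}w(x/2^j)=1$ for $x\ne0$. Put $\phi(x)=(|x|^2,f(x))$. For
\[ L\ge1,\quad m\le L^{1+3/n},\quad r\mid m,\quad\gcd(a,r)=1,\quad\xi\in\R^2,\quad|\xi|\le L^{3/2}, \]
where $a$ is now an integer, define
\begin{gather*}
\Sigma=L^{-n}\sum_{\gcd(y,m)=1}w(y/L)\,\e\big(af(y)/r+\langle\xi,\phi(y/L)\rangle\big),\\
\mathfrak S_m(a/r)=m^{-n}\sum_{\substack{y\bmod m\\ \gcd(y,m)=1}}\e(af(y)/r),\qquad
I(\xi)=\int w(x)\,\e(\langle\xi,\phi(x)\rangle)\,dx.
\end{gather*}

\begin{prop}\label{main}
One has $I(\xi)\ll(1+|\xi|)^{-6}$ and
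\[ \Sigma=\mathfrak S_m(a/r)I(\xi)+O(r^{-1}L^{-9/4}). \]
\end{prop}

The proof combines van der Corput differencing with complete sums, as in~\cite{HB}, and treats the form of higher degree first, as in~\cite{BH}. We never difference more than twice, which keeps (A) linear in $d$. We may assume that $L$ is large. A quantity is \emph{negligible} if it is $O_N(L^{-N})$ for every $N$.

\subsection*{A counting lemma}
In one variable, part (i) below goes back to Konyagin--Steger~\cite{KS} and Coppersmith~\cite{Co}. We prove the form we need by the determinant method of Bombieri and Pila~\cite{BP}.

\begin{lem}\label{count}
Let $Q_1,\dots,Q_n$ be integral forms of degree $\ell\geq1$ in $n$ variables, with no common zero in $\C^n\setminus\{0\}$. Let $\tilde Q_i-Q_i$ be polynomials of degree less than $\ell$, and let $K\ge1$. The following bounds hold with constants depending only on the $Q_i$ and $\eps$.

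\textup{(i)} If the $\tilde Q_i$ are integral, then $\tilde Q(y)\equiv0\pmod r$ has $O(r^\eps(1+Kr^{-1/\ell})^n)$ solutions $y\in\Z^n$ with $|y|\le K$.

\textup{(ii)} If the $\tilde Q_i$ are real, then $|\tilde Q(y)|\le\Delta$ has $O(K^\eps(1+\Delta^{1/\ell})^n)$ solutions $y\in\Z^n$ with $|y|\le K$.
\end{lem}

\begin{proof}
By the Nullstellensatz, every form of degree greater than some $\ell_0$ lies in the ideal of the $Q_i$. So the forms of each degree are spanned by the products $y^\beta Q^\alpha$ of that degree with $|\beta|\le\ell_0$.

Take $N$ distinct solutions $y^{(1)},\dots,y^{(N)}$. Run through these products by increasing degree, keeping each one whose restriction to the $N$ points is independent of those already kept. We obtain $N$ products $P_j=y^{\beta_j}Q^{\alpha_j}$, of degree less than $N$, and $\mathcal D=\det(P_j(y^{(i)}))$ is a non-zero integer. On the $N$ points, a polynomial of degree less than $\deg P_j$ is a combination of $P_1,\dots,P_{j-1}$. Hence $\mathcal D$ does not change when $Q$ is replaced by $\tilde Q$.

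Put $A=\sum|\alpha_j|$. The pairs $(\alpha_j,\beta_j)$ are distinct, so we can fix $N$, in terms of $Q$ and $\eps$, such that $\ell_0N\le\eps A$ and $A\geq1$.

In case (i) we get $r^A\le|\mathcal D|\ll K^{(\ell+\eps)A}$. An integral translation changes only the lower order terms of $\tilde Q$. So, for some $c>0$, every cube of side $cr^{1/(\ell+\eps)}$ contains fewer than $N$ solutions. This proves (i).

In case (ii) we get $1\le|\mathcal D|\ll(\Delta K^\eps)^A$. So there are fewer than $N$ solutions if $\Delta\le cK^{-\eps}$. In general, apply this to $g^{-\ell}\tilde Q(y_0+gy)$ for each class $y_0$ modulo a suitable integer $g\asymp1+(\Delta K^\eps)^{1/\ell}$.
\end{proof}

\subsection*{Differencing}
Let $\Phi$ be a function on $\Z^n$ supported in $|y|\le2L$, and put $\Phi_h(y)=\Phi(y+h)\overline{\Phi(y)}$. Let $g$ be an integer with $1\le g\le K\le L$, and let $\mathbf E$ denote the mean over $h$, or over $h$ and $h'$, in $g\Z^n\cap[-K,K]^n$. Van der Corput's inequality gives
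\begin{equation}\label{vdc}
\Big|L^{-n}\sum_y\Phi\Big|^2\ll\mathbf E\Big|L^{-n}\sum_y\Phi_h\Big|,\qquad
\Big|L^{-n}\sum_y\Phi\Big|^4\ll\mathbf E\Big|L^{-n}\sum_y(\Phi_h)_{h'}\Big|.
\end{equation}
We take $g=1$ unless stated otherwise.

The characteristic function of $\gcd(y,m)=1$ is a combination of linear phases, and the absolute values of the coefficients sum to $O(m^\eps)$. Linear phases disappear in~\eqref{vdc}. At the cost of a factor $L^\eps$, we may therefore drop the coprimality condition at any of the primes dividing $m$ when we apply~\eqref{vdc}.

Put
\[ f_{h,h'}(y)=f(y+h+h')-f(y+h)-f(y+h')+f(y),\qquad \GG(y;h,h')=\nabla f_{h,h'}(y). \]
As a polynomial in $y$, $\GG$ has degree at most $d-3$, and its part of degree $d-3$ is $M(y,h)h'$. Moreover
\begin{equation}\label{taylor}
\GG(y;h,h'+v)-\GG(y;h,h')=\GG(y+h';h,v)=M(y,h)v+\cdots.
\end{equation}
Each omitted monomial has an integer coefficient. It contains a coordinate of $h$, a coordinate of $v$, and at least one more coordinate of $h$, $h'$ or $v$.

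\begin{lem}\label{La}
Put $A=\min(r^{25},L^{17})$. Then $|\Sigma|^4\ll L^\eps(1+r/L)^nA^{-1}$.
\end{lem}

\begin{proof}
Difference twice with $K=L^{1/4}$. Since $|\xi|K^2/L^2\le1$, the archimedean factor becomes a compactly supported function of $y/L$ with bounded derivatives. Apply the Poisson formula modulo $r$. The Fourier transform of that function at $Lb/r$ is $O((1+L|b|/r)^{-n-1})$, and these numbers have sum $O((1+r/L)^n)$. So it suffices to show, uniformly in $b\in\Z^n$, that $\mathbf E|\mathcal C|\ll L^\eps/A$, where
\[ \mathcal C=r^{-n}\sum_{y\bmod r}\e\big((af_{h,h'}(y)+\langle b,y\rangle)/r\big). \]
If $r_1^2\mid r$, translating $y$ by multiples of $r/r_1$ shows that
\begin{equation}\label{stat}
|\mathcal C|\le r^{-n}\#\{y\bmod r\,;\ a\GG(y;h,h')+b\equiv0\bmod r_1\}.
\end{equation}
For fixed $y$ and $h'-h$, the leading part of $\GG$ as a polynomial in $h$ is $(2^{d-1}-2)\nabla f(h)$. Lemma~\ref{count}\,(i) gives
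\begin{equation}\label{square}
\mathbf E|\mathcal C|\ll L^\eps\big(K^{-n}+r_1^{-n/(d-1)}\big).
\end{equation}
If $d=3$ the phase is linear, so \eqref{stat} and~\eqref{square} hold with $r_1=r$, and we are done.

Let $d\ge4$, and let $r_0$ be the product of the primes dividing $r$. We claim that
\begin{equation}\label{rad}
\mathbf E|\mathcal C|\ll L^\eps\big(r_0^{-n/4}+K^{-n/4}\big).
\end{equation}
The primes of $S$ only affect the constant, and we ignore them. Since $M(y,y)y=(d-1)(d-2)\nabla f(y)$, the cone $M(y,h)h'=0$ in $\A^{3n}_{\F_p}$ meets the diagonal only at $0$. So it has dimension at most $2n$. The pairs $(h,h')$ whose fibre has dimension greater than $n/2$ form a closed subset $V$ of $\A^{2n}_\Z$, and $\dim V_{\F_p}\le3n/2$.

If $(h,h')\notin V(\F_p)$, the factor of $\mathcal C$ at $p$ is $O(p^{-n/4})$. When $p^2\mid r$ this follows as in~\eqref{stat}, since the variety $a\GG+b=0$ has dimension at most $n/2$. When $p^2\nmid r$ we use Katz's extension~\cite{Ka} of Deligne's bound. It states that a polynomial on $\F_p^n$, of degree at least two and prime to $p$, has exponential sum $O(p^{(n+j)/2})$ if the critical locus of its leading form has dimension $j$. Hence
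\[ |\mathcal C|\ll r^\eps\sum_{l\mid r_0}(r_0/l)^{-n/4}\,\mathbf 1\big[(h,h')\in V(\F_p)\text{ for all }p\mid l\big]. \]
The mean of the last factor is $O(l^\eps\min(l,K)^{-n/2})$ in two cases. For $l\le K$ this follows from the Chinese remainder theorem. For prime $l>K$ it follows from the trivial bound $O(K^{3n/2})$ for the points of $V(\F_l)$ in a box. Any other $l$ has a divisor greater than $K^{1/2}$ of one of these two kinds. This proves~\eqref{rad}. Note that $K^{-n/4}=L^{-n/16}\le L^{-17}$.

In case (A), take $r_1$ maximal, so that $r\le r_0r_1^2$. Then
\[ \min\big(r_0^{-n/4},r_1^{-n/(d-1)}\big)\le r^{-n/(2d+2)}\le r^{-25}, \]
and the lemma follows from~\eqref{square} and~\eqref{rad}.

In case (B), we may assume $r_0<A^{4/n}$, by~\eqref{rad}. As $(r/r_0)^{1/2}\ge A^{1/50-2/n}\ge A^{10/n}$, we can choose $r_1$ with $r_1^2\mid r$ and $A^{10/n}\le r_1\le A^{14/n}$. The rank condition, the Nullstellensatz and Cramer's rule provide an integer $D\ge1$ with the following property. For every $p$, every primitive $y\in\Z_p^n$ and every $h\in\Z_p^n$, there is a set $J$ of at least $n/2$ indices such that
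\[ |M(y,h)v|_p\ge|D|_p|h|_p|v|_p\qquad\text{for all $v$ supported on $J$.} \]
We now difference with $g=Dr_0$ instead of $g=1$. Here $gr_1\le DL^{306/n}\le K$. We keep the condition $\gcd(y,r)=1$. It is invariant under the shifts $h,h'$ and under multiples of $r/r_1$, so it is carried into $\mathcal C$ and into~\eqref{stat}.

Write $h=gk$ and $h'=gk'$. For $p\mid r$ and $v\in g\Z_p^n$ supported on $J$, the omitted terms in~\eqref{taylor} are $p$-adically smaller than $M(y,h)v$. Fix $y$, $k$ and the coordinates of $k'$ outside $J$. Then the congruence in~\eqref{stat}, taken at $p$, confines the other coordinates of $k'$ to a ball of radius $|r_1|_p/|Dg^2k|_p$. By the Chinese remainder theorem, the proportion of $k'$ satisfying the congruence modulo $r_1$ is
\[ \ll\big(g^2\gcd(k,r_1)/r_1\big)^{n/2}\ll A^{-1}\gcd(k,r_1)^{n/2}. \]
The mean of $\gcd(k,r_1)^{n/2}$ is $\ll\sum_{l\mid r_1}l^{-n/2}\ll1$, and the lemma follows.
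\end{proof}

\begin{lem}\label{Lb}
One has $|\Sigma|^4\ll L^\eps\min(|\xi_2|,L/r)^{-25}$.
\end{lem}

\begin{proof}
Put $t=\min(|\xi_2|,L^{1-\eps}/r)$ and $\delta=L^\eps t^{-1/2}$. We may assume $\delta\le1$. Difference twice with $K=cL(t/|\xi_2|)^{1/2}$, where $c>0$ is a small constant. Note that $K\ge cL^{1/4}t^{1/2}\ge1/\delta$.

The quadratic phase becomes constant. The remaining archimedean phase is $t\psi(y/L)$, where $\psi(x)=\pm c^2K^{-2}L^{2-d}f_{h,h'}(Lx)$ has bounded derivatives. In the Poisson formula modulo $r$, the non-zero frequencies are negligible, since $L/r\ge tL^\eps$. In the integral for the zero frequency, insert a smooth cutoff in $\nabla\psi/\delta$. The part where $|\nabla\psi|\ge\delta$ is negligible, since each integration by parts gains a factor $t\delta^2=L^{2\eps}$. Up to a negligible term we thus have
\[ |\Sigma|^4\ll L^\eps\,\mathbf E\vol\{x\in\operatorname{supp}w\,;\ |\GG(Lx;h,h')|\ll\delta K^2L^{d-3}\}. \]
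It suffices to show that this mean is $O(L^\eps\delta^{50})$.

In case (A), average over the translations of $(x,h,h')$ by $(v/K,v,v)$, with $v\in\Z^n$ and $|v|\le K$. Put $\kappa=L/K\geq1$. As a polynomial in $v$, the translated $\GG$ has leading part
\[ \big((\kappa+2)^{d-1}-2(\kappa+1)^{d-1}+\kappa^{d-1}\big)\nabla f(v), \]
and the coefficient is $\asymp\kappa^{d-3}$. Divide by it and apply Lemma~\ref{count}\,(ii) with $\Delta\asymp\delta K^{d-1}$. The inequality holds for a proportion $O(L^\eps\delta^{n/(d-1)})$ of the $v$, uniformly in $(x,h,h')$. This is enough.

In case (B), fix $x$ and $h\ne0$. By compactness there is a set $J$ of at least $n/2$ indices with $|M(Lx,h)v|\gg L^{d-3}|h||v|$ for $v$ supported on $J$. For $|v|\ll K$, the omitted terms in~\eqref{taylor} are $O(cL^{d-3}|h||v|)$. If $c$ is small, two admissible $h'$ which agree outside $J$ therefore differ by $O(\delta K^2/|h|)$. The proportion of admissible $h'$ is $O((\delta K/|h|)^{n/2})$. Its mean over $h$ is $O(\delta^{n/2})$, the value $h=0$ contributing $O(K^{-n})$.
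\end{proof}

\begin{lem}\label{Lc}
There is a constant $C_0$ such that, if $|\xi_1|\ge C_0|\xi_2|$, then
\[ |\Sigma|^2\ll L^\eps\big(rL^{-1/2}+|\xi_1|^{-1}\big)^n. \]
\end{lem}

\begin{proof}
We may assume $r\le L^{1/2-\eps}$. Difference once with
\[ K=\min\big(L,\,L^{2-\eps}/(r|\xi_1|)\big)\ge L^{1/2-\eps}/r. \]
If $C_0$ is large, the gradient of the archimedean phase in the variable $x=y/L$ has size $\asymp|\xi_1||h|/L$, and its higher derivatives are $O(|\xi_1||h|/L)$. This is $O(L^{1-\eps}/r)$, so the non-zero frequencies modulo $r$ are negligible. The zero frequency is negligible unless $|h|\le L^{1+\eps}/|\xi_1|$. The proportion of such $h$ is $O\big((K^{-1}+L^{1+\eps}/(K|\xi_1|))^n\big)$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Suppose first that $r(1+|\xi|)\le L^{9/10}$. Detect $\gcd(y,m)=1$ by M\"obius inversion over the common divisors $l$ of $y$ and $m$. For $l\le L^{1/20}$, the Poisson formula modulo $lr$ gives the expected term with a negligible error. A larger $l$ contributes $O(l^{-n})$ both to $\Sigma$ and to $\mathfrak S_m$. Hence
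\begin{equation}\label{major}
\Sigma=\mathfrak S_m(a/r)I(\xi)+O(L^{-14}),
\end{equation}
which suffices in this range.

Apply~\eqref{major} with $m=r=1$ and $L=(1+|\xi|)^2$. Lemmas~\ref{Lb} and~\ref{Lc} give $I(\xi)\ll(1+|\xi|)^{-6}$. Apply it with $m=r$, $\xi=0$ and $L=r^2$. Lemma~\ref{La} gives $\mathfrak S_r(a/r)\ll r^{-6}$. By the Chinese remainder theorem, $|\mathfrak S_m(a/r)|\le|\mathfrak S_r(a/r)|$.

Now let $r(1+|\xi|)>L^{9/10}$. Then $r\,\mathfrak S_m(a/r)I(\xi)\ll L^{-4}$, and it remains to show that $r\Sigma\ll L^{-9/4}$. If $r>L$, Lemma~\ref{La} gives
\[ r\Sigma\ll L^{1+3/n+3/4-17/4+\eps}\ll L^{-12/5}. \]
If $L^{9/20}\le r\le L$, it gives
\[ r\Sigma\ll L^\eps(r^{-21/4}+L^{-13/4})\ll L^{-189/80+\eps}. \]
If $r<L^{9/20}$, then $|\xi|\gg L^{9/20}$. When $|\xi_1|<C_0|\xi_2|$, Lemma~\ref{Lb} gives $r\Sigma\ll L^{-189/80+\eps}$. Otherwise Lemma~\ref{Lc} gives $r\Sigma\ll L^{9/20-n/40+\eps}$. All these exponents are less than $-9/4$.
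\end{proof}

\section{The counting function}

Let $\mathcal V(Y)=\vol\{x\in\R^n\,;\,H_\infty(x)\le Y\}$, and let $\mathcal N(m,q;Y)$ be the sum of $\chi_m(y)$ over the $y\in\Z^n$ with $H_\infty(y/q)\le Y$. Both vanish for $Y<1$.

\begin{prop}\label{lattice}
Assume \textup{(A)} or \textup{(B)}. For $1\le m\le q$ and $Y\ge1$,
\[ \mathcal N(m,q;Y)=\frac{T(m;0)}{m^n}\,q^n\mathcal V(Y)+O\Big(\frac1m\,(q^nY)^{1-\frac3{2n}+\eps}\Big). \]
\end{prop}

\begin{proof}
Put $L_0=qY^{1/n}$. Then $m\le L_0$, and every $y$ that is counted satisfies $|y|\le L_0$. Insert the partition of unity $w(y/L)$, $L=2^j$, on both sides. The origin and the terms with $L<L_0^{1-5/(2n)}$ contribute $O(L_0^{n-5/2})$, which is acceptable. For the other terms we have $m\le L^{1+3/n}$, and it suffices to bound the discrepancy of each by $O(m^{-1}L^{n-3/2+\eps})$.

On the support of $w(y/L)$, the condition $H_\infty(y/q)\le Y$ says that $\phi(y/L)$ lies in a certain set $\mathcal B\subset\R^2$. This set lies in a fixed disc, and its boundary lies in an algebraic curve of bounded degree. Put $\eta=L^{-3/2+\eps}$. The $\eta$-neighbourhood of the boundary has area $O(\eta)$. Choose smooth functions $\Psi_-\le\mathbf 1_{\mathcal B}\le\Psi_+$ which agree outside this neighbourhood and whose derivatives of order $j$ are $O(\eta^{-j})$.

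Let $\Psi=\Psi_\pm$. The integral of $|\hat\Psi|$ over $|\xi|>L^{3/2}$ is negligible. Since $\int(\Psi^2+|\nabla\Psi|^2)\ll\eta^{-1}$, the Cauchy--Schwarz inequality gives
\[ \int_{|\xi|\le L^{3/2}}|\hat\Psi(\xi)|\,d\xi\ll\eta^{-1/2}\log(2L)\ll L^{3/4}. \]
Detect $m\mid f(y)$ by the sum $\frac1m\sum_{r\mid m}\sum_{a}\e(af(y)/r)$, where $a$ runs over the units modulo $r$. Fourier inversion and Proposition~\ref{main} give
\[ \sum_y\chi_m(y)w(y/L)\Psi(\phi(y/L))=\frac{T(m;0)}{m^n}L^n\int w\,\Psi(\phi)\,dx+O\big(m^{-1+\eps}L^{n-3/2}\big). \]
Since $I$ is integrable, the image of the measure $w\,dx$ under $\phi$ has a bounded density. So replacing $\Psi$ by $\mathbf 1_{\mathcal B}$ changes the integral by $O(\eta)$. As $T(m;0)m^{-n}\ll m^{-1+\eps}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}\,\textup{b)}]
Write $c_m(s)=\sum_{j\ge1}c_{m,j}j^{-s}$, so that $\sum_j|c_{m,j}|j^{-\theta}\ll m^\eps$. Comparing coefficients in~\eqref{expand} gives
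\[ N(B)=\sum_{jm^nk^{n+1}\le B}c_{m,j}\,\mathcal N\Big(m,mk;\frac B{jm^nk^{n+1}}\Big). \]
Apply Proposition~\ref{lattice}, in which now $q^nY=B/(jk)$. The error terms add up to
\[ \ll B^\eps\sum_{m\le B}\sum_j\frac{|c_{m,j}|}m\sum_{k^{n+1}\le B/j}\Big(\frac B{jk}\Big)^{1-\frac3{2n}}
\ll B^\eps\sum_{m\le B}\sum_j\frac{|c_{m,j}|}m\Big(\frac Bj\Big)^\theta\ll B^{\theta+\eps}. \]
The main terms add up to the continuous function
\[ N_0(B)=\sum_{j,m,k}c_{m,j}\,T(m;0)\,k^n\,\mathcal V\Big(\frac B{jm^nk^{n+1}}\Big). \]
For large $\sigma$ one has $\int_1^\infty N_0(B)B^{-s-1}dB=Z_0(s)/s$. By~\eqref{growth}, the inverse Mellin integral converges absolutely, and its contour can be moved to $\sigma=\theta'+\eps$. The functions $Z_0$ and $Z$ have the same polar parts at $1$ and $s_*$. Hence
\[ N_0(B)=BP(\log B)+c_fB^{1-1/n}+O(B^{\theta'+\eps}). \]
Since $\theta\le\theta'$, the theorem is proved.
\end{proof}

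\end{document}
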